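\documentclass[11pt]{article}

\usepackage[a4paper,margin=1.02in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\F}{\mathbb F}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\supp}{\operatorname{supp}}

\title{A Short Proof of the Cycle Girth Theorem\\
in Projective Geometry over $\F_q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Among the nonzero mod-$2$ cycles made of $d$-sets, the boundary of a
simplex is smallest. Tessler and Tzalik recently found the analogue for
subspaces of $\F_q^n$, with coefficients in a field of characteristic
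dividing $q+1$. The least support of a nonzero $d$-cycle is
$1+q+\cdots+q^d$, except that it is $2$ when $d=1$, and $2(q+1)$ when
$d=2$ and $n\ge4$. We give a short proof of their theorem. A single
cancellation among the cycle equations shows that each flag in a
supported space accounts for $q$ other supported spaces. Averaging over
flags then settles all degrees $d\ge3$ at once, with no induction.

The same average yields their gap-stability theorem, with a better
threshold and without cones or coboundary expansion.
\end{abstract}

\section{Introduction}

Many extremal theorems about finite sets have counterparts for subspaces
of $\F_q^n$. Ramsey's theorem \cite{GLR} and the Erd\H{o}s--Ko--Rado
theorem \cite{Hsieh} are well-known examples. This paper concerns the
counterpart of an elementary fact: a nonempty family of $d$-sets that
covers every $(d-1)$-set an even number of times has at least $d+1$
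members.

Let $\partial_d$ send a $d$-dimensional subspace of $V=\F_q^n$ to the
formal sum of its hyperplanes. If the coefficient field $K$ satisfies
$(q+1)1_K=0$, these maps form a chain complex, whose homology was
investigated by Fisk \cite{Fisk} and by Mnukhin and Siemons \cite{MS}.
The \emph{cycle girth} of this complex in degree $d$ is
\[
 \gamma_d(V;K)
 :=\min\{|\supp(\alpha)|:\alpha\ne0,\ \partial_d\alpha=0\}.
\]
With real coefficients the analogous minimum belongs to the theory of
null designs; see Frankl and Pach \cite{FP} for sets, and Cho \cite{Cho}
and Krotov \cite{Krotov17} for subspaces. Krotov \cite{Krotov20} also
considered coefficients of characteristic dividing $q$. In characteristic
dividing $q+1$, the girth was determined by Tessler and Tzalik \cite{TT},
and theirs is the only earlier proof that we know.

\subsection{Our results}

Our main contribution is a simpler proof of the following theorem, which
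is \cite[Theorem~1.1]{TT}. As usual, $[a]_q=(q^a-1)/(q-1)$.

\begin{theorem}[Cycle girth]\label{thm:girth}
For every prime power $q$, every field $K$ with $(q+1)1_K=0$, and all
$1\le d<n$,
\[
\gamma_d(\F_q^n;K)=
\begin{cases}
2, & d=1,\\
[3]_q, & d=2,\ n=3,\\
2(q+1), & d=2,\ n\ge4,\\
[d+1]_q, & d\ge3.
\end{cases}
\]
When $d\ge3$, the minimum is attained by $\partial_{d+1}[E]$ for any
$(d+1)$-space $E$.
\end{theorem}

The idea is as follows. Take a space $U$ in the support of a cycle, and
subspaces $X<P<U$ of codimensions two and one. We show that at least $q$
supported spaces intersect $U$ in exactly $P$ or exactly $X$. There are
$[d]_q$ choices of $P$ and, when $d\ge3$, at least as many choices of
$X$. Averaging gives $q[d]_q=[d+1]_q-1$ supported spaces besides $U$.
When $d=2$ there is only one choice of $X$, which is why that degree is
exceptional.

The proof in \cite{TT} has more stages. It first obtains an estimate for
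$2$-cycles, by attaching an auxiliary sum to each plane and direction
and locating a nonzero one. It transfers this estimate to degree $3$
through quotient links, and then inducts on the degree with a second
count of links. The case $d=2$, $n=3$ is a separate computation. Here one
lemma and one double count replace all of these steps.

The same double count gives a stability result.

\begin{theorem}[Gap stability]\label{thm:stability}
Suppose that $(q+1)1_K=0$ and $4\le d<n$. Every nonzero $d$-cycle
$\alpha$ in $\F_q^n$ with
\[
 |\supp(\alpha)|<2[d+1]_q-2(q+1)^3
\]
equals $c\,\partial_{d+1}[E]$ for some $(d+1)$-space $E$ and some
$c\in K^\times$.
\end{theorem}

This contains \cite[Theorem~1.2]{TT}, where the threshold is
$(2-10/q)[d+1]_q$, because
$2(q+1)^3\le6[4]_q<10[d+1]_q/q$ for $d\ge4$. The proof in \cite{TT} goes
through a cone construction and a bound on coboundary expansion. Ours
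counts common neighbors in the Grassmann graph.

Several ingredients come from \cite{TT}. For $d=2$, our
Lemma~\ref{lem:flag} is implicit in the proof of their Lemma~2.3, which
they credit to GPT 5.6 Sol. In particular, the idea of summing cycle
equations along punctured lines, in planes through a supported line, is
from that proof. The extremal cycles, the count $f(q+2-f)$ in
Section~\ref{sec:low}, and the use of Grassmann cliques for stability are
also found in their paper. What we add is the proof of
Lemma~\ref{lem:flag} by one cancellation, its use on flags in every
degree, a shorter treatment of $d=2$, and the common-neighbor argument.
No result of \cite{TT} is assumed.

\subsubsection*{Further directions}

If $E$ and $E'$ are distinct $(d+1)$-spaces with a common hyperplane,
then $\partial[E]-\partial[E']$ has support size $2[d+1]_q-2$. For
$n\ge d+2$, the threshold in Theorem~\ref{thm:stability} is therefore
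optimal up to an additive term that depends only on $q$. We do not settle
the exact two-boundary question or the systole conjecture posed in
\cite{TT}.

\paragraph{Organization of the paper.}
After fixing notation, we give the complete proof of
Theorem~\ref{thm:girth} in Section~\ref{sec:girth}.
Section~\ref{sec:stability} is needed only for
Theorem~\ref{thm:stability}.

\paragraph{AI disclosure.}
The arguments and text of this paper were produced by an AI system.

\subsection{Preliminaries}

Fix $V=\F_q^n$ and a field $K$ with $(q+1)1_K=0$, so that $q1_K\ne0$.
Write $\Gr_d(Y)$ for the set of $d$-dimensional subspaces of a space $Y$.
A \emph{$d$-chain} is a formal sum $\alpha=\sum_{W\in\Gr_d(V)}a_W[W]$
with $a_W\in K$. We put $\supp(\alpha)=\{W:a_W\ne0\}$ and
$|\alpha|=|\supp(\alpha)|$, and call the members of $\supp(\alpha)$
\emph{supported}. The boundary map is given by
$\partial_d[W]=\sum_{Y\in\Gr_{d-1}(W)}[Y]$, and its kernel $Z_d(V)$ is
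the space of \emph{$d$-cycles}. Thus $\alpha$ is a cycle exactly when it
satisfies the \emph{cycle equations}
\begin{equation}\label{eq:cycle}
 \sum_{W>Y}a_W=0
 \qquad\text{for all }Y\in\Gr_{d-1}(V).
\end{equation}

\begin{observation}\label{obs:basic}
Let $d\ge1$.
\begin{enumerate}
\item[(a)] In a $d$-cycle, every hyperplane of a supported space lies in
a second supported space.
\item[(b)] If $E\in\Gr_{d+1}(V)$, then $\partial[E]$ is a $d$-cycle of
support size $[d+1]_q$.
\end{enumerate}
\end{observation}

\begin{proof}
For (a), the sum \eqref{eq:cycle} cannot have exactly one nonzero term.
For (b), $E$ has $[d+1]_q$ hyperplanes, and any $(d-1)$-space lies in
either $0$ or $q+1$ of them.
\end{proof}

\section{Minimum support of cycles}\label{sec:girth}

In this section $\alpha=\sum_Wa_W[W]$ is a nonzero $d$-cycle and
$S=\supp(\alpha)$.

\subsection{A flag estimate}

\begin{lemma}[Flag lemma]\label{lem:flag}
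Let $d\ge2$, let $U\in S$, and let $X<P<U$ with $\dim X=d-2$ and
$\dim P=d-1$. Then at least $q$ members $W$ of $S$ satisfy
$W\cap U\in\{P,X\}$.
\end{lemma}

\begin{proof}
Work in the projective space of $V/X$. Its points, lines and planes are
the subspaces of $V$ that contain $X$ and have dimension $d-1$, $d$ and
$d+1$. We view lines and planes as sets of points. Then $P$ is a point of
the line $U$, and the cycle equation at any point involves only the lines
through that point. The spaces to be counted are the supported lines that
meet $U$ only at $P$ or miss $U$ altogether. Call them \emph{obstacles},
and suppose that there are fewer than $q$.

Let $E$ be a plane containing $U$. Besides $U$, it has $q$ lines $L$
through $P$, and the $q$ sets $L\setminus\{P\}$ are disjoint. An obstacle
meets at most one of these sets: if it passes through $P$, it meets
$L\setminus\{P\}$ only when it equals $L$, and if it misses $U$, it has
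at most one point in $E$. So one of the $q$ lines, say $L_E$, contains no
point of an obstacle except $P$. Make such a choice for every $E$, and
put
\[
 A=U\setminus\{P\},
 \qquad
 B=\bigcup_{E\supset U}\bigl(L_E\setminus\{P\}\bigr).
\]
Distinct planes through $U$ meet only in $U$, so
$B\cap E=L_E\setminus\{P\}$ for each $E$.

The line $U$ has $q$ points in $A$ and none in $B$. An obstacle has no
point in either set. Any other supported line $W$ meets $U$ in a single
point, different from $P$. It lies in the plane $E=U+W$, where it also
meets $L_E$ in a single point, different from $P$. So $W$ has exactly one
point in each of $A$ and $B$. Adding the cycle equations at the points of
$A$ and subtracting those at the points of $B$, we get
\[
 0=\sum_{\text{lines }W\in S}a_W\bigl(|W\cap A|-|W\cap B|\bigr)=q\,a_U.
\]
This is impossible, since $q1_K\ne0$ and $a_U\ne0$.
\end{proof}

\begin{corollary}[Averaging over flags]\label{cor:average}
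Let $d\ge2$ and $U\in S$, and let $m_i$ be the number of $W\in S$ with
$\dim(W\cap U)=d-i$. Then
\begin{equation}\label{eq:average}
 1+m_1+\theta\,m_2\ge[d+1]_q,
 \qquad\text{where}\quad
 \theta=\frac{q+1}{[d-1]_q}.
\end{equation}
\end{corollary}

\begin{proof}
Sum Lemma~\ref{lem:flag} over the $[d]_q[d-1]_q$ flags $X<P<U$. Each $P$
occurs in $[d-1]_q$ flags and each $X$ in $q+1$ flags, so
\[
 [d-1]_q\,m_1+(q+1)\,m_2\ge q[d]_q[d-1]_q.
\]
Divide by $[d-1]_q$ and use $1+q[d]_q=[d+1]_q$.
\end{proof}

\subsection{Degrees at least three}

\begin{proof}[Proof of Theorem~\ref{thm:girth} for $d\ge3$]
Here $\theta\le1$, so \eqref{eq:average} gives
$|S|\ge1+m_1+m_2\ge[d+1]_q$. By Observation~\ref{obs:basic}(b), every
$\partial[E]$ attains this bound.
\end{proof}

\subsection{The low-dimensional cases}\label{sec:low}

\begin{proof}[Proof of Theorem~\ref{thm:girth} for $d\le2$]
For $d=1$, the only cycle equation is $\sum_Wa_W=0$, and the minimum
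is~$2$.

Let $d=2$, so that $S$ is a set of projective lines. If they all lie in
one plane, then $m_2=0$, and \eqref{eq:average} gives $|S|\ge[3]_q$.
Together with Observation~\ref{obs:basic}(b), this settles $n=3$.

Now let $n\ge4$. As $[3]_q\ge2(q+1)$, we may assume for the lower bound
that no plane contains all of $S$. We use Observation~\ref{obs:basic}(a)
repeatedly. Some two supported lines meet, so there is a plane $H$
containing $f\ge2$ supported lines. Call the other $g\ge1$ supported
lines \emph{outer}. An outer line has at most one point in $H$.

\begin{description}
\item[Case $f\ge q+1$.]
An outer line has at least $q$ points off $H$. Each is on a second outer
line, and these lines are distinct. Hence $g\ge q+1$.

\item[Case $2\le f\le q$.]
Each of the $f$ supported lines in $H$ has at least $q+2-f$ points that
are on none of the other $f-1$. Every such point is on an outer line, and
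no outer line contains two of them. Hence
$g\ge f(q+2-f)=2q+(f-2)(q-f)\ge2q$.
\end{description}
In both cases $|S|=f+g\ge2(q+1)$.

For sharpness, identify a $4$-dimensional subspace of $V$ with
$\F_q^2\otimes\F_q^2$, and take the difference of two opposite reguli,
\[
 \sum_{x\in\Gr_1(\F_q^2)}[x\otimes\F_q^2]
 -\sum_{y\in\Gr_1(\F_q^2)}[\F_q^2\otimes y].
\]
Both sums have boundary $\sum_{x,y}[x\otimes y]$, and the $2(q+1)$ lines
are distinct. This is a cycle of support size $2(q+1)$.
\end{proof}

\section{Adjacency and stability}\label{sec:stability}

Two $d$-spaces are \emph{adjacent} if they meet in dimension $d-1$. We
need two standard properties of the resulting Grassmann graph
\cite[Section~9.3]{BCN}, namely the number of common neighbors and the
shape of cliques. We prove them in the form that we use.

\begin{lemma}[Common neighbors]\label{lem:common}
Two distinct nonadjacent $d$-spaces $U,U'$ have at most $(q+1)^2$ common
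neighbors.
\end{lemma}

\begin{proof}
Let $W$ be a common neighbor. The hyperplanes $P=W\cap U$ and
$P'=W\cap U'$ of $W$ are distinct, since $\dim(U\cap U')\le d-2$. Hence
$W=P+P'$, and the $(d-2)$-space $P\cap P'$ equals $U\cap U'$. This leaves
$q+1$ possibilities for each of $P$ and $P'$.
\end{proof}

\begin{lemma}[Cycles supported on a clique]\label{lem:clique}
Let $d\ge3$ and $0\ne\alpha\in Z_d(V)$. If the members of
$S=\supp(\alpha)$ are pairwise adjacent, then $\alpha=c\,\partial[E]$ for
some $E\in\Gr_{d+1}(V)$ and $c\in K^\times$.
\end{lemma}

\begin{proof}
Fix $U\in S$ and two distinct hyperplanes $P,P'$ of $U$. By
Observation~\ref{obs:basic}(a), there are $U',U''\in S\setminus\{U\}$
with $P<U'$ and $P'<U''$. Note that $P\nleq U''$, since $P+P'=U$. Put
$E=U+U'$.

If $W\in S$ does not contain $P$, then $W\cap U$ and $W\cap U'$ are
distinct hyperplanes of $W$, so $W\le E$. In particular $U''\le E$. If
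$W\in S$ contains $P$, then $P$ and $W\cap U''$ are distinct hyperplanes
of $W$, and again $W\le E$. The cycle $\alpha-a_U\partial[E]$ is thus
supported on $\Gr_d(E)\setminus\{U\}$, a set of size $[d+1]_q-1$. By
Theorem~\ref{thm:girth} it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Put $S=\supp(\alpha)$ and $T=[d+1]_q$. By Lemma~\ref{lem:clique}, it is
enough to rule out two distinct nonadjacent spaces $U,U'\in S$. Let
$w_U(W)=1$ if $W$ is equal or adjacent to $U$, and $w_U(W)=\theta$
otherwise, where $\theta\le1$ is as in \eqref{eq:average}. Define
$w_{U'}$ in the same way. By Corollary~\ref{cor:average}, each of these
weights sums to at least $T$ over $S$. Moreover, $w_U(W)+w_{U'}(W)$ is
$2$ when $W$ is a common neighbor and at most $1+\theta$ otherwise. So
Lemma~\ref{lem:common} gives
\[
 2T\le(1+\theta)|S|+(q+1)^2.
\]
Since $T=q^2[d-1]_q+q+1$, we have
$\theta T=(q+1)(q^2+\theta)\le(q+1)(q^2+1)$. Using $|S|<2T$ to bound the
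term $\theta|S|$, we conclude that
\[
 |S|\ge2T-2(q+1)(q^2+1)-(q+1)^2\ge2T-2(q+1)^3,
\]
contrary to the hypothesis.
\end{proof}

\end{document}
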